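\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\name}[1]{{\sc #1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Fano fourfolds with infinite automorphism group]{On Fano Fourfolds of Picard Number One with Infinite Automorphism Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth \name{Fano} fourfolds of \name{Picard} number one and index one which carry a $\C^*$-action and compactify $\C^4$. This answers a question of \name{Cheltsov}, \name{Park}, \name{Prokhorov} and \name{Zaidenberg}, and it realizes the case left open in \name{Lindsay}'s classification of actions with a fixed surface.

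We also show that no larger connected reductive group acts in index one. This leads to the complete list of \name{Fano} fourfolds of \name{Picard} number one which admit a reductive group of dimension at least two, and of those which are quasihomogeneous.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In dimension three, the varieties of \name{Picard} number one with many automorphisms are well understood: see \cite{MU,Keb} for actions of $SL_2$ and \cite{KPS} for smooth \name{Fano} threefolds with any infinite group. In index one, only threefolds of degree 22 occur. The same family supplies the index one solutions of \name{Hirzebruch}'s problem, which asks for the compactifications of $\C^n$ with $b_2=1$; see \cite{Hir,Fur}.

\name{Fano} fourfolds of \name{Picard} number one and index one are not classified, and none was known to have a $\C^*$-action or to compactify $\C^4$. Whether such a compactification exists is asked in \cite{CPPZ}; for higher index see \cite{PZ}. \name{Lindsay} \cite[Thm.~A]{Lin} recently classified the $\C^*$-actions with a fixed surface on fourfolds of this \name{Picard} number. His list contains one numerical possibility of index one, for which no variety was known. The aim of the first part of this paper is to construct it.

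\begin{thm}\label{A}
There is a 7-dimensional family of smooth \name{Fano} fourfolds $X$ such that
\begin{enumerate}
\item $\Pic(X)=\Z\cdot K_X$, $K_X^4=86$ and $b_4(X)=14$,
\item $X\setminus\Delta\cong\C^4$ for a prime divisor $\Delta\in|-K_X|$,
\item $\Aut^0(X)\cong\C^*$, and the fixed point set consists of two planes, six points with weights $(-1,-1,1,2)$ and six points with weights $(1,1,-1,-2)$.
\end{enumerate}
\end{thm}

In the second part we show that a fourfold of index one cannot have a larger connected reductive group, and we deduce the following classification. Write $Q$ for the quadric, $W_5$ for the quintic \name{del Pezzo} fourfold, and $V_{16}$, $V_{18}$ for \name{Mukai} fourfolds of genus 9 and 10. By \cite{PZ}, we have $\Aut^0(V_{18})\cong(\C^*)^2$ except for two varieties $V_{18}^s$ and $V_{18}^a$, whose groups are $GL_2$ and $\C\times\C^*$. We call $V_{16}\subset LG(3,6)$ \emph{special} if it is cut out by two linear forms invariant under $SO_3\subset SL_3\subset Sp_6$.

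\begin{thm}\label{B}
Let $X$ be a smooth \name{Fano} fourfold of \name{Picard} number one.
\begin{enumerate}
\item A connected reductive group of dimension at least two acts effectively on $X$ if and only if $X$ is $\PP^4$, $Q$, $W_5$, a $V_{18}$ other than $V_{18}^a$, or a special $V_{16}$.
\item $X$ is quasihomogeneous if and only if $\dim\Aut(X)\geq4$, if and only if $X$ is $\PP^4$, $Q$, $W_5$ or $V_{18}^s$.
\end{enumerate}
\end{thm}

Earlier results treat actions of $SL_3$ \cite{And} and, by a computer search in the symplectic category, actions of a 2-torus with six fixed points \cite{GLS}. The groups of general \name{Mukai} varieties are determined in \cite{DM}. We do not classify all actions of $\C^*$ or of $\C$. We work over $\C$ throughout.

\section{On a Link between Two $\PP^1$-Bundles}

Write $x\circ y$ for the coordinatewise product on $\C^6$. Fix general subspaces $A,B\subset\C^6$ of dimensions 3 and 4. Let $a_j\in A^*$ and $b_j\in B^*$ be the restrictions of the coordinates. Every $x\in\C^6$ defines a bilinear form $\beta_x=\sum x_j\,a_j\otimes b_j$ on $A\times B$. Set
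$$Y:=\{([\alpha],[x])\in\PP(A)\times\PP^5\mid\beta_x(\alpha,\cdot)=0\}.$$
Let $H$ and $D$ be the two hyperplane classes, and let $\pi:Y\to\bar Y\subset\PP^5$ be the second projection. Here $\bar Y$ is the locus where $\beta_x$ has rank at most 2.

Let $A':=A^\perp$ be the orthogonal complement for the standard form, that is, the \name{Gale} dual of $A$. The pair $(A',B)$ is again general, and we mark the objects built from it with a prime. This section proves two propositions.

\begin{prop}\label{local}
We have $Y=\PP(\mathcal N)$, where $\mathcal N$ is the kernel of a surjection $\cO^6\to\cO(1)^4$ on $\PP(A)=\PP^2$. The map $\pi$ is birational and contracts exactly six curves $\Gamma_j$. The algebra $\bigoplus_{k\in\Z}\pi_*\cO(kH)$ is of finite type, and its relative spectrum is smooth. Over an analytic neighborhood of $\pi(\Gamma_j)$, the map from this spectrum to $\bar Y$ is the quotient of $\C^4$ by $\C^*$, acting with weights $(1,1,-1,-2)$.
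\end{prop}

We may therefore flip the $\Gamma_j$. The result is the projective threefold
$$Y^+:=\Proj_{\bar Y}\bigoplus_{k\ge0}\pi_*\cO(-kH),$$
which has only quotient singularities.

\begin{prop}\label{link}
There is a birational map $Y\dashrightarrow Y'$ which is an isomorphism in codimension one and under which
$$D'=3D-2H,\qquad H'=4D-3H.$$
It induces an isomorphism $Y^+\cong Y'^+$.
\end{prop}

The dual of $\mathcal N$ is a \name{Steiner} bundle with six unstable lines, in the language of \cite{AO}. We use generality only through the following conditions on $(A,B)$ and on $(A',B)$.
\begin{description}
\item[G1] Any three $a_j$ are independent, the six do not lie on a conic, and any four $b_j$ are independent.
\item[G2] If $\beta_x$ has rank at most one, then $x$ is a multiple of a unit vector $e_j$.
\item[G3] For each $j$, the five forms $a_k\otimes b_k$ with $k\ne j$ are independent on $\ker a_j\times\ker b_j$.
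\item[G4] For each $j$, the span of these five forms on $A\times\ker b_j$ contains only finitely many forms of rank one, up to scalars.
\end{description}
Conditions G1 and G3 clearly hold for general vectors. For the other two, recall that $c+1$ general points of a nondegenerate variety of codimension $c$ span a general $\PP^c$. This space meets the variety in finitely many points in linearly general position. Applied to $\PP^2\times\PP^3\subset\PP^{11}$ this gives G2, and applied to $\PP^2\times\PP^2\subset\PP^8$ it gives G4.

\begin{proof}[Proof of proposition~\ref{local}]
A nonzero $\alpha\in A$ has at least four nonzero coordinates. Hence $x\mapsto\beta_x(\alpha,\cdot)$ maps onto $B^*$, and $Y=\PP(\mathcal N)$. As $Y$ is a complete intersection of four divisors of type $(1,1)$, we find
\begin{equation}\label{numbers}
-K_Y=2D-H,\qquad(H^3,H^2D,HD^2,D^3)=(0,1,4,6).
\end{equation}
The map $\pi$ is an isomorphism where $\beta_x$ has rank 2. By G2, the remaining fibers are the lines $\Gamma_j=\PP(\ker a_j)\times[e_j]$. The variety $\bar Y$ is normal, since it is determinantal of the expected dimension and has isolated singularities.

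The normal bundle $\nu$ of $\Gamma=\Gamma_j$ is the kernel of the differential $\cO(1)\oplus\cO^5\to B^*\otimes\cO(1)$ of the equations. The first summand maps isomorphically onto $b_j\otimes\cO(1)$. Therefore
$$\nu=\ker\bigl(\cO^5\to(\ker b_j)^*\otimes\cO(1)\bigr).$$
This bundle has rank 2 and degree $-3$, and by G3 it has no sections. So $\nu=\cO(-1)\oplus\cO(-2)$.

Choose a basis $u_1,u_2$ of $H^0(\cO_\Gamma(1))$, and sections $v$ of $\nu^*(-1)$ and $w$ of $\nu^*(-2)$ which generate $\nu^*$. We have $H^1(S^m\nu^*(k))=0$ for $m+k\geq-1$. By the theorem on formal functions, $u_1,u_2,v,w$ thus lift to sections of $H,H,-H,-2H$ near $\Gamma$. These define a map to the total space
$$\bigl((\C^2\setminus0)\times\C^2\bigr)/\C^*$$
of $\nu$, where the weights are $(1,1,-1,-2)$. It sends $\Gamma$ isomorphically to the zero section and is \'etale along $\Gamma$. So it is an isomorphism of analytic neighborhoods, and it identifies $H$ with $\cO(1)$.

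On this model the sections of all $\cO(k)$ together form the ring $\C[u_1,u_2,v,w]$. Finite generation and smoothness may be checked analytically. Away from the six points $\pi(\Gamma_j)$ the spectrum is a $\C^*$-bundle over a smooth variety.
\end{proof}

To compare $Y$ and $Y'$ we map both to $\Gr(2,B)$. Let $G^\circ\subset\Gr(2,B)$ be the open set of planes on which no coordinate vanishes identically. Let $\mathcal U$ be the tautological bundle and $h=c_1(\mathcal U^*)$. The forms $\beta_x$ and $\beta'_x$ give two maps between bundles of rank six on $G^\circ$,
$$\theta:\cO^6\to\mathcal U^*\otimes A^*,\qquad\theta':\cO^6\to\mathcal U^*\otimes A'^*.$$
At a plane $\Lambda$, their kernels are $\{x\mid x\circ\Lambda\subset A'\}$ and $\{x\mid x\circ\Lambda\subset A\}$.

\begin{lem}\label{gale}
At every $\Lambda\in G^\circ$ there is a natural isomorphism $(\coker\theta)^*\cong\det\Lambda\otimes\ker\theta'$. These spaces have dimension at most one.
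\end{lem}

\begin{proof}
Let $\varphi,\psi$ be a basis of $\Lambda$. As $(\varphi_j,\psi_j)\neq0$ for all $j$, the sequence
$$0\to\det\Lambda\otimes\C^6\to\Lambda\otimes\C^6\xrightarrow{\ \circ\ }\C^6\to0$$
is exact. Its first map sends $(\varphi\wedge\psi)\otimes x$ to $\varphi\otimes(\psi\circ x)-\psi\otimes(\varphi\circ x)$. The transpose of $\theta$ is the restriction of the second map to $\Lambda\otimes A$. This gives the isomorphism.

Now let $0\ne x\in\ker\theta'$. We claim that the vectors $\alpha_1=x\circ\varphi$ and $\alpha_2=x\circ\psi$ of $A$ are independent. If not, we may assume $x\circ\varphi=0$. By G1, $\varphi$ has at most three zero coordinates, so $x$ has at most three nonzero ones. Then $\alpha_2$ is a nonzero vector of $A$ with three zero coordinates, contrary to G1.

Let $\tilde x\in\ker\theta'$ be a second vector, giving $\tilde\alpha_1,\tilde\alpha_2$. The quadratic form $\alpha_1\tilde\alpha_2-\alpha_2\tilde\alpha_1$ on $A^*$ vanishes at all $a_j$, so it is zero by G1. Hence $(\tilde\alpha_1,\tilde\alpha_2)$ is a multiple of $(\alpha_1,\alpha_2)$, and $\tilde x$ is a multiple of $x$.
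\end{proof}

\begin{lem}\label{volume}
Let $Z_1\dashrightarrow Z_2$ be a map of normal $\mathbb Q$-factorial projective threefolds which is an isomorphism in codimension one and preserves all triple intersection numbers of divisors. Then it is an isomorphism.
\end{lem}

\begin{proof}
Let $p,q$ be the projections of the normalized graph. They have the same exceptional divisors. Choose $P_i$ ample on $Z_i$, and use the same letter for its transform. By the negativity lemma, $q^*P_1=p^*P_1+F$ with $F$ effective and exceptional. The projection formula gives
$$0=(P_1^2P_2)_{Z_2}-(P_1^2P_2)_{Z_1}=F\cdot p^*P_1\cdot q^*P_2.$$
But $p^*P_1+q^*P_2$ is ample, so every exceptional prime divisor $E$ satisfies
$$2E\cdot p^*P_1\cdot q^*P_2=E\cdot(p^*P_1+q^*P_2)^2>0.$$
Thus $F=0$. A curve contracted by $q$ would then be contracted by $p$ as well, which is impossible. So $q$ is an isomorphism, and by symmetry so is $p$.
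\end{proof}

\begin{proof}[Proof of proposition~\ref{link}]
Define $\kappa:Y\setminus\bigcup\Gamma_j\to\Gr(2,B)$ by sending $x$ to the kernel of $\beta_x$ in $B$. If $\kappa(x)\subset\ker b_j$, then $\sum_{k\neq j}x_ka_k\otimes b_k$ has rank at most one on $A\times\ker b_j$. By G3 and G4 this confines $x$ to finitely many lines through $[e_j]$. So the complement of $Y^\circ:=\kappa^{-1}(G^\circ)$ in $Y$ has dimension at most one.

Let $W\subset G^\circ$ be the scheme $\det\theta=0$. By lemma~\ref{gale}, $\ker(\theta|_W)$ is a line subbundle of $\cO_W^6$. It defines a morphism $W\to\bar Y$. This morphism avoids the points $[e_j]$ by the definition of $G^\circ$, and it is inverse to $\kappa|_{Y^\circ}$. Hence $W\cong Y^\circ$ is smooth, and likewise $W'\cong Y'^\circ$. By lemma~\ref{gale}, $W$ and $W'$ have the same support. So they are equal, and we obtain the map $Y\dashrightarrow Y'$.

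On $W$ the line bundles $\ker\theta$ and $\ker\theta'$ have classes $-D$ and $-D'$. By lemma~\ref{gale}, $\coker\theta$ has class $h+D'$. The normal bundle of $W$ has class $3h$. It is also isomorphic to $\mathcal Hom(\ker\theta,\coker\theta)$, because $\theta$ has corank one. Therefore $D+D'=2h$. Adjunction and \eqref{numbers} give
$$h=-K_W=2D-H=2D'-H'.$$
The formulas for $D'$ and $H'$ follow.

The flip does not change intersection numbers which involve $D$. It lowers $H^3$ by $\frac12$ for each $\Gamma_j$. Indeed, in the local model blow up $(v,w)$ with weights $(1,2)$. The exceptional divisor is $E=\PP^1\times\PP(1,2)$. The pull-backs $H_-$, $H_+$ of $H$ from the two sides satisfy $H_+=H_-+E$ and restrict to $\cO(1,0)$ and $\cO(0,-1)$. So $H_+^3-H_-^3=E\cdot H_+\cdot H_-=-\frac12$.

Thus $(H^3,H^2D,HD^2,D^3)=(-3,1,4,6)$ on $Y^+$. Substituting $D'=3D-2H$, we get
$$(D^3,D^2D',DD'^2,D'^3)=(6,10,10,6).$$
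These numbers are symmetric in $D$ and $D'$, so they hold on $Y'^+$ too. Lemma~\ref{volume} applies.
\end{proof}

\section{A Compactification of $\C^4$}

We now build a fourfold whose quotients by $\C^*$ are $Y$, $Y^+$ and $Y'$. The idea of encoding a birational map in a $\C^*$-action goes back to \name{Reid}, \name{Thaddeus} \cite{Tha} and \name{W\l odarczyk} \cite{Wlo}. What is particular here is that the total space is smooth.

Set $J:=D-H$. By proposition~\ref{link},
$$D=H+J,\qquad D'=H+3J,\qquad H'=H+4J.$$
Consider the \name{Cox} ring of $Y$, graded by $m$, and its projective spectrum:
$$R:=\bigoplus_{m,n\in\Z}H^0(Y,mH+nJ),\qquad X:=\Proj R.$$
The grading by $n$ gives a $\C^*$-action on $X$. The ring $R$ is factorial, since $\Pic(Y)$ is free of finite rank; see \cite[\S1.4]{ADHL}.

\begin{proof}[Proof of theorem~\ref{A}]
We check the assertions one at a time.
\begin{description}
\item[$X$ is projective] The classes $H$ and $H'$ define fibrations on $Y$ and $Y'$, so they span the effective cone. In particular $R$ has no elements with $m<0$, and only constants with $m=0$. The effective cone is the union of the three cones spanned by $(H,D)$, $(D,D')$ and $(D',H')$. These pairs are base point free on $Y$, on $Y^+\cong Y'^+$ and on $Y'$, respectively.

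By \name{Zariski}'s lemma on free linear systems, $R$ is therefore a finite module over the subalgebra generated by the sections of $H,D,D',H'$. All these sections have degree $m=1$. So $X$ is a projective fourfold and $\cO_X(1)$ is an ample line bundle. Moreover, $X$ is covered by the open sets $X_H,X_D,X_{D'},X_{H'}$ on which some section of the given class does not vanish.

\item[$X$ is smooth] For a section $s$ of $H$ or $D$ we have
$$\{s\neq0\}=\Spec\bigoplus_{n\in\Z}H^0(Y\setminus\{s=0\},nJ).$$
The direct image of $\cO(nJ)$ on $\PP^2$ is $S^nN^*$, where $N:=\mathcal N(1)$. Hence $X_H$ is the total space of $N$, and $\C^*$ acts on it by scalars. Locally over $\bar Y$ we have $J\sim-H$. Hence $X_D$ is the smooth variety of proposition~\ref{local}, with the weights reversed. The same holds for $X_{H'}$ and $X_{D'}$, where $D'-H'=-J$. This also gives the fixed point set stated in (3).

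\item[$X$ compactifies $\C^4$] A nonzero section $s$ of $H$ has degree one in $R$. So it is irreducible, hence prime, and $\Delta:=\{s=0\}$ is a prime divisor. Its complement is the total space of $N$ over $\C^2$, that is, $\C^4$. Consequently $\Pic(X)=\Z\cdot\cO_X(1)$.

\item[$X$ has index one] Two independent sections of $H$ are coprime, so $X\setminus X_H$ has codimension at least two. With $\ell$ the class of a line, $c(N)=1-2\ell+7\ell^2$. On $X_H$ the bundle $-K_X$ is the pull-back of $\cO(3)\otimes\det N=\cO(1)$. Thus $-K_X=\cO_X(1)$.

\item[the invariants] By \cite{BB}, each of the 14 fixed components contributes 1 to $b_4$. In the localization formula for $K_X^4$, each isolated fixed point contributes $\frac12$, and each plane contributes
$$\int_{\PP^2}\frac{(2+\ell)^4}{1-2\ell+7\ell^2}=40.$$
The sum is 86.

\item[the automorphisms] Since $N\cong N^*(-2)$, we have $H^0(N(1))=H^0(Y,J-H)=0$. So $N$ is stable and has no sections. A vector field of negative weight on $X_H$ is a section of $N$, hence zero. Looking at $X_{H'}$ excludes positive weights.

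Therefore $\Aut^0(X)$ commutes with $\C^*$ and acts on the pair $(\PP^2,N)$. It preserves the images of the $\Gamma_j$, which are six lines in general position. So it acts trivially on $\PP^2$. As $N$ is simple, $\Aut^0(X)=\C^*$.

\item[the moduli] It follows that $X$ determines $(\PP^2,N)$ up to two choices. This pair determines $Y\subset\PP^2\times\PP^5$, and with it the space of forms $\beta_x$. By G2 one recovers the configurations $([a_j])$ in $\PP^2$ and $([b_j])$ in $\PP^3$, up to order. They depend on $4+3=7$ parameters, and they determine $X$.\qedhere
\end{description}
\end{proof}

\section{On Group Actions in Index One}

In this section $X$ is any smooth \name{Fano} fourfold with $\Pic(X)=\Z\cdot L$, where $L=-K_X$. Curves of $L$-degree one are called lines. We prove the following.

\begin{prop}\label{sl2}
$SL_2$ does not act nontrivially on $X$.
\end{prop}

\begin{prop}\label{torus}
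$(\C^*)^2$ does not act effectively on $X$.
\end{prop}

\begin{prop}\label{open}
$\Aut(X)$ has no open orbit, and its dimension is at most three.
\end{prop}

We first recall some facts from \cite{BB}. Let $\C^*$ act effectively on $X$. For a fixed component $F$, let $\nu^\pm(F)$ be the numbers of positive and negative tangent weights. The \emph{level} $\mu(F)$ is the sum of the weights. Suppose that an orbit closure $C$, with generic isotropy of order $w$, runs from $p$ (at $t=0$) to $q$ (at $t=\infty$). Then
$$\mu(p)-\mu(q)=w\,(L\cdot C).$$
The points which tend to $F$ for $t\to0$ form an affine bundle $X^+(F)$ over $F$, of codimension $\nu^-(F)$. The fixed points in its closure which lie outside $F$ have smaller level than $F$. The same holds for $t\to\infty$ and $X^-(F)$, with signs reversed. The \emph{source} $F_0$ is the component with $\nu^-=0$. Finally,
$$1=b_2(X)=b_2(F_0)+\#\{F\mid\nu^-(F)=1\}.$$
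Much of the next lemma is known; compare \cite{BWW} and \cite[\S\S3--4]{Lin}.

\begin{lem}\label{basic}
\begin{enumerate}
\item If a torus acts effectively on $X$, then any three of the four weights at a fixed point generate its character lattice.
\item If $\dim F_0>0$, then $(F_0,L)$ is $(\PP^1,\cO(1))$ or $(\PP^2,\cO(1))$, and all other components have $\nu^-\geq2$.
\item Let $F_0=\PP^1$ have normal bundle $\bigoplus\cO(d_j)$ with weights $a_j$. Then $\sum d_j=-1$, and $d_j\geq1$ whenever $a_j$ is minimal. For every $k>0$,
\begin{equation}\label{chi}
\sum_{m\in\mathbb N^3,\ m\cdot a=k}(1-m\cdot d)\leq0.
\end{equation}
\item Let $F_0$ be a point with weights $a_j$ of sum $M$. Then exactly one component $F_1$ has a single negative weight $-\alpha$. The orbits which tend to $F_1$ for $t\to\infty$ are lines coming from $F_0$. We have $\alpha\leq a_j$ for all $j$, and $\dim F_1\le1$. The positive weights of $F_1$ have sum $M\geq4\alpha$.
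\end{enumerate}
In particular, a fixed surface is always the source or the sink.
\end{lem}

\begin{proof}
(1) Otherwise the fixed locus of a nontrivial subgroup contains a smooth invariant divisor $Z$. By adjunction, $K_Z$ is nef. But $Z$ is uniruled: either the torus acts nontrivially on it, or it is a source and thus dominated by $X$.

(2) The complement of $X^+(F_0)$ has codimension at least two. So $F_0$ is rationally connected and $\Pic(F_0)=\Z\cdot L$. By (1), $F_0$ is not a divisor.

(3) The first claim is adjunction. All regular functions on $X^+(F_0)$ are constant. The functions of weight $k$ form a vector bundle on $F_0$, filtered by the $\cO(-m\cdot d)$ with $m\cdot a=k$. For minimal $k$ it is their direct sum. This bundle has no sections, so its \name{Euler} characteristic is at most zero.

(4) The closure $\Delta$ of $X^+(F_1)$ is the complement of $X^+(F_0)\cong\C^4$, so it has class $L$. An orbit which tends to $F_1$ starts at a higher level, so it lies outside $\Delta$. Its closure meets $\Delta$ once, transversally. Hence it is a line, and $\mu(F_1)=M-\alpha$. This gives the sum of the positive weights.

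A coordinate of weight $a_j$ on $\C^4$ has a pole of some order $k\geq1$ along $\Delta$. Near $F_1$, its leading coefficient is a function on $X^+(F_1)$ of weight $a_j-k\alpha$. This weight cannot be negative, so $a_j\geq\alpha$. Lastly, if $F_1$ were a surface, its weights $0,0,M$ would contradict (1).
\end{proof}

\subsection{Actions of $SL_2$}

\begin{proof}[Proof of proposition~\ref{sl2}]
Let $G=SL_2$ or $PGL_2$ act effectively. Consider its maximal torus, with roots $\pm r$, where $r=2$ or $r=1$ respectively. The \name{Weyl} group permutes the fixed components and reverses all weights. We claim that
\begin{equation}\label{null}
\dim F+\nu^-(F)\leq1\quad\text{whenever }\mu(F)>0.
\end{equation}
Indeed, $G$ has no dense orbit, so there is a nonconstant invariant rational function. It is the quotient of two invariant sections of some $L^k$ without common component. Both sections vanish on $G\cdot X^-(F)$, which therefore has dimension at most two. All fixed points in the closure of $X^-(F)$ have positive level. So this closure is not $G$-stable, and $\dim X^-(F)\le1$.

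Next, the vector field of weight $+r$ vanishes at no fixed point $p$ of positive level. For otherwise $G\cdot p$ would be a curve running to $p$ from a point of level $-\mu(p)$.

By \eqref{null} and lemma~\ref{basic}, the components of positive level are either the single line $F_0$, or two points $F_0$ and $F_1$. Those of level zero have $\nu^\pm\geq2$, so they are points. Now localize the equivariant class $c_1(L)^2$, whose integral is zero. The points of level zero contribute nothing, and opposite components contribute equally. So the contributions of positive level add up to zero.
\begin{description}
\item[if $F_0$ is a line] The resulting equation is
$$\sum d_j/a_j=2\Big/\sum a_j.$$
The $a_j$ are pairwise coprime. The part of weight $r$ of the normal bundle has a nowhere vanishing section.

If $r=1$, lemma~\ref{basic}(3) forces weights $(1,1,a)$ with $a\geq2$ and $\delta:=d_1+d_2\geq2$. The equation reads $\delta-\frac{1+\delta}a=\frac2{2+a}$. By monotonicity its only solution is $\delta=a=2$. Then $d=(1,1,-3)$, which violates \eqref{chi} for $k=2$.

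If $r=2$, the part of weight 2 is the trivial line bundle, so 2 is not the minimal weight. This forces weights $(1,2,a)$ with $a\geq3$, and $d_1\geq1$. The equation reads $d_1-\frac{1+d_1}a=\frac2{3+a}$. Its only solution is $d_1=1$, $a=3$. Then $d=(1,0,-2)$, which violates \eqref{chi} for $k=3$.

\item[if $F_0$ is a point] The weight $r$ occurs at $F_0$, so $\alpha\leq r$. The weights at $F_1$ are $(-\alpha,r,b,b')$ with $r+b+b'=M$. The equation is
$$M^2\alpha r\,bb'=(M-\alpha)^2\prod a_j.$$
If $\alpha=1$, then $(M-1)^2$ divides $rbb'$. This is impossible, since $rbb'\leq r(M-r)^2/4<(M-1)^2$.

So $\alpha=r=2$. Then $b,b'$ are odd and $M=2m$ is even. The fixed locus of $-1\in G$ has a smooth $G$-stable surface $Z$ as its component through $F_1$, and $Z$ contains $F_0$. Thus exactly two of the $a_j$ are even, say $2$ and $a$. The equation shows that $(m-1)^2$ divides $bb'$. As $b+b'=2m-2$, we get $b=b'=m-1$. Hence $m$ is even and $\prod a_j=4m^2$, so $8$ divides $a$.

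By the holomorphic \name{Lefschetz} formula, the sum of $\prod_w(1-t^w)^{-1}$ over the fixed points of $Z$ is constant. Consider the coefficient of $t^2$. The point $F_0$ contributes $1$. The point $F_1$ and its \name{Weyl} conjugate contribute $-1$ each. No other point contributes positively. This is a contradiction.\qedhere
\end{description}
\end{proof}

\subsection{Actions of a two-dimensional torus}

Assume that $T=(\C^*)^2$ acts effectively on $X$. We regard a one-parameter subgroup $\xi$ as a linear form on $\Z^2$.

The fixed points of $T$ are isolated. Indeed, by lemma~\ref{basic}(1) a larger component would be a curve with three pairwise independent normal weights. The line spanned by one of these separates the other two. This gives a subgroup with a fixed surface that is neither source nor sink.

We place each fixed point $p$ in $\Z^2$ according to the rule
\begin{equation}\label{position}
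p+(\text{sum of the weights at }p)=0.
\end{equation}
A smooth invariant curve of degree $n$ with tangent weight $w$ at $p$ then ends at $p+nw$. The fixed points span a convex polygon. Each side is the image of the source of some $\xi$, so it comes from a line or a plane.

List the weights at a vertex $v$ as $e,g,g',f$, in angular order. Here $e$ points along the next side and $f$ along the previous one. Parallel weights occur only along a side which is a plane. In that case we let $e$, respectively $f$, be the shorter one.

Call a weight $w$ at $v$ a \emph{corner} if some $\xi$ is positive on all four weights and attains its minimum only at $w$. Both $e$ and $f$ are corners. For generic such $\xi$, the source is $v$. The line from $v$ to $F_1(\xi)$ is $T$-stable, so it is a coordinate axis of $X^+(v)\cong T_vX$. By lemma~\ref{basic}(4) it is the axis of weight $w$. Thus $F_1(\xi)=v+w$, and we call this a \emph{corner point} of $v$.

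If $\xi$ takes its minimum at two consecutive corners, then $F_1(\xi)$ is a smooth curve joining the two corner points. We call it a \emph{wall} of $v$. Conversely, suppose that some $\xi$ has exactly one zero weight and one negative weight at a fixed point. Then its fixed curve through that point is a wall of the source of $\xi$. By lemma~\ref{basic}(4), the two positive weights of a wall have sum at least four.

\begin{lem}\label{walls}
Every wall is a line.
\end{lem}

\begin{proof}
Let $F_1(\xi)$ be a wall of degree $n\geq2$, with $\xi$ primitive. Let $w$ and $w'=w+n\tau$ be its corners, where $\tau$ is its tangent weight at $v+w$.

Suppose that $\alpha=\xi(w)>1$. The closure of $X^-(F_1)$ is fixed by the $\alpha$-th roots of unity. By lemma~\ref{basic}(1) it is then a smooth surface, with weights $w,w'$ at $v$. So $F_1$ is the projectivized tangent plane and $n=1$, contrary to assumption.

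Hence $\alpha=1$. Expand the \name{Lefschetz} formula $\sum_p\prod_u(1-t^u)^{-1}=1$, where $u$ runs over the weights at $p$, according to $\xi$-degree. In degree one only $v$ and $F_1$ contribute. The result is that the weights at $v$ with $\xi=1$ are exactly $w,w+\tau,\dots,w+n\tau$. So $n\leq3$, and $w,\tau$ form a basis of $\Z^2$.

If $n=3$, some subgroup has weights $(-1,0,1,2)$ at $v$. This gives a wall with positive weights 1 and 2, which is impossible.

If $n=2$, set $m=w+\tau$. The weights at $v$ are
\begin{equation}\label{shape}
w,\quad m,\quad 2m-w,\quad z=hm-pw.
\end{equation}
Since $z$ is not parallel to $m$, we may exchange $w$ and $w'$ to get $p\geq1$. We have $\xi(z)=h-p\geq2$, and $h$ is odd by lemma~\ref{basic}(1). No fixed point has weights of the shape \eqref{shape} with $2p>h$. For some subgroup would then take the values $(2,1,0,h-2p)$ on them, giving a wall with positive weights 1 and 2. So $2p<h$.

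Now take the subgroup with weights $(0,1,2,h)$ at $v$. Its source is the line from $v$ to $v+w$. The normal weights at $v+w$ are
$$m-d_1w,\qquad 2m-w-d_2w,\qquad z-d_3w.$$
One of them is $\tau$, so $d_1=1$. The other two are positive on $\xi$, so $d_2\leq0$. Inequality \eqref{chi} for $k=2$ gives $d_2\geq0$. Hence $d=(1,0,-2)$. In the basis $-w$, $m-w$, the weights at $v+w$ again have the shape \eqref{shape}, with $p$ replaced by $h-p+2>h/2$. This has just been excluded.
\end{proof}

\begin{proof}[Proof of proposition~\ref{torus}]
Let $v$ and $v_1$ be consecutive vertices whose side is a line, so that $v_1=v+e$. The curve with weight $g$ at $v$ is a wall of $v_1$. By lemma~\ref{walls},
\begin{equation}\label{next}
\text{the corner point of $v_1$ adjacent to $v$ is $v+g$.}
\end{equation}
Symmetrically, the corner point of $v$ adjacent to $v_1$ is $v_1+g_1'$, where $g_1'$ is the weight at $v_1$ closest to $-e$. Consequently $g$ is a corner of $v$ if and only if $v+g=v_1+g_1'$, if and only if $g_1'$ is a corner of $v_1$.

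Form a periodic sequence $(P_k)$ of fixed points. List the vertices in cyclic order, and insert a point between $v$ and $v_1$ in two cases:
\begin{itemize}
\item if their side is a plane, insert its third fixed point $v+e$;
\item if their side is a line and $g$ is a corner of $v$, insert $v+g$.
\end{itemize}
We have just seen that this rule does not depend on the orientation.

Let $P_k=v$ be a vertex. Then $P_{k+1}-v$ is the last corner among $e,g$, and $P_{k-1}-v$ is the first corner among $g',f$. So $P_{k+1}$ and $P_{k-1}$ are consecutive corner points of $v$, and a wall of $v$ joins them.

We claim that for every $k$ the weights at $P_k$ are the four vectors $P_{k\pm1}-P_k$ and $P_{k\pm2}-P_k$.

First let $P_k=v$ be a vertex. If a point is inserted after $v$, then $P_{k+1}$ and $P_{k+2}$ are $v+e$ and $v+g$ in some order. If not, then $P_{k+1}=v+e$, and $P_{k+2}$ is the corner point of $P_{k+1}$ adjacent to $v$. By \eqref{next} this is $v+g$. The other direction is symmetric.

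Now let $P_k$ be an inserted point. It is joined by lines to the vertices $P_{k\pm1}$, and by a wall of $P_{k\pm1}$ to $P_{k\pm2}$. The two walls are different, because a wall determines $\xi$ and hence its vertex. They differ from the first two lines, by the claim for the vertices $P_{k\pm1}$. The tangent weight of a wall is parallel to no other weight. So the four lines give all four weights.

By \eqref{position}, the claim yields
$$P_{k+2}+P_{k+1}+P_{k-1}+P_{k-2}=3P_k.$$
A nonzero periodic solution requires a root of unity $\zeta$ such that $y=\zeta+\zeta^{-1}$ satisfies $y^2+y-5=0$. All \name{Galois} conjugates of $y$ lie in $[-2,2]$. But one of them is $-(1+\sqrt{21})/2<-2$.
\end{proof}

\subsection{Open orbits}

\begin{proof}[Proof of proposition~\ref{open}]
By proposition~\ref{sl2}, $G=\Aut^0(X)$ is solvable. Suppose that it has an open orbit $O$. Then $O$ is affine, and its complement $\Delta$ is a divisor. The wedge product of four generically independent vector fields is a section of $L$ vanishing on $\Delta$. Hence $\Delta$ is prime, and every such wedge product vanishes on it to order exactly one.

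In particular $O$ has no nonconstant units, so the unipotent radical $U$ of $G$ is transitive on $O$. Take the four vector fields in the \name{Lie} algebra of $U$. They form a basis of $T_X(-\log\Delta)$ at a general point $x\in\Delta$. So a linear combination of them vanishes at $x$ and acts nontrivially on the normal line of $\Delta$. This contradicts unipotence.

Thus the general orbits have dimension $r<4$, and we may assume $r>0$. Let $L^k$ be the determinant of their saturated tangent sheaf. Then $k\geq0$, and $\Omega_X^{4-r}\otimes L^{1-k}$ has a nonzero section. \name{Akizuki}--\name{Nakano} vanishing excludes $k\geq2$, and $h^{4-r,0}=0$ excludes $k=1$. So $k=0$, and the wedge products of $r$ vector fields are all proportional by constants. This says that all general points have the same isotropy algebra. That algebra acts trivially, so $\dim G=r$.
\end{proof}

\section{An Application}

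It remains to go through the fourfolds of \name{Picard} number one and index at least two. They are classified by \name{Kobayashi}--\name{Ochiai}, \name{Fujita} and \name{Mukai}; see \cite{IP,Muk,BKM}. Such a fourfold is one of the following.
\begin{itemize}
\item It is $\PP^4$, $Q$ or $W_5$. These are quasihomogeneous, and their groups have rank at least two; for $W_5$ see \cite{PV}.
\item It is another weighted complete intersection, or a \name{Gushel}--\name{Mukai} fourfold. Then its group is finite, by \cite{PS} and \cite[Prop.~3.21]{DK}.
\item It is a $V_{18}$. The groups were recalled in the introduction, and $V_{18}^s$ is quasihomogeneous \cite{PZ}.
\item It has genus 7, 8 or 9. Then it is a linear section of $\Sigma=OG(5,10)$, $\Gr(2,6)$ or $LG(3,6)$, cut out by a space $K$ of 6, 4 or 2 linear forms.
\end{itemize}

\begin{lem}\label{mukai}
In genus 7, 8 and 9 we have $\dim\Aut(X)\leq1$, unless $X$ is a special $V_{16}$. Smooth special fourfolds $V_{16}$ exist, and they have $\Aut^0\cong SO_3$.
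\end{lem}

\begin{proof}
We have $H^j(\Sigma,T_\Sigma(-j))=0$ for $1\leq j\leq\dim K$. For $j=1$ this is \name{Bott}'s theorem, and for $j\geq2$ it follows from duality and \name{Akizuki}--\name{Nakano} vanishing. By the \name{Koszul} complex, every vector field on $X$ extends to $\Sigma$. So $\Aut^0(X)$ is the image of the connected stabilizer $S$ of $K$ in $Spin_{10}$, $SL_6$ or $Sp_6$.

As $X$ is smooth, biduality shows that $\PP(K)$ is transversal to the dual variety $\Sigma^\vee$ at its smooth points.
\begin{description}
\item[genus 7] Here $\Sigma^\vee\cong\Sigma$ is smooth, arithmetically \name{Gorenstein} with $h$-vector $(1,5,5,1)$, and cut out by ten quadrics. So $\PP(K)\cap\Sigma^\vee$ consists of twelve reduced points which span $\PP(K)$. By the \name{Cayley}--\name{Bacharach} property their squares satisfy exactly one linear relation, and it involves all of them. The group $S$ fixes each point, so it acts on $K$ by scalars. The ten quadrics form the vector representation and restrict injectively to $K$. Hence $S$ is trivial.

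\item[genus 8] Here $K\subset\bigwedge^2V^*$ with $\dim V=6$. A form of rank two defines a hyperplane section with a 4-dimensional singular locus, which would meet $X$. So $K$ contains no such form, and the \name{Pfaffian} defines a smooth cubic surface in $\PP(K)$. It follows that $S$ acts trivially on $K$.

The kernels of the forms on this surface make up a vector bundle of rank two. Its dual is the cokernel of $V\otimes\cO(-1)\to V^*\otimes\cO$ and has $V^*$ as its space of sections. So the kernels span $V$. An element $u$ of the \name{Lie} algebra of $S$ acts on each kernel with trace zero and constant determinant. Hence $u^2=q(u)\cdot\mathrm{id}$ for a quadratic form $q$.

Suppose that $u^2=0$ and that $u$ has rank $r>0$. For $\omega\in K$, the form $\omega(u\,\cdot,\cdot)$ is symmetric on $V/\ker u$, and its determinant divides the \name{Pfaffian}. For $r<3$ the cubic is then reducible. For $r=3$ it is a symmetric determinant, hence singular. So $q$ is anisotropic and $\dim S\leq1$.

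\item[genus 9] We use \cite[\S2]{IR}. Under $SL_3$ the linear forms decompose as quadruples $(u,P,P',v)$, where $P$ and $P'$ are quadratic forms on dual spaces. With $^\#$ denoting the adjugate, $\Sigma^\vee$ is the quartic
$$\Phi=(uv-\tr PP')^2+4u\det P'+4v\det P-4\tr(P^\#P'^\#)=0.$$
Its complement is the orbit of $(1,0,0,1)$, whose connected stabilizer is $SL_3$. Its singular points give hyperplane sections with singular locus of positive dimension, so they are not in $\PP(K)$. Thus $X$ is smooth exactly when $\Phi|_K$ has four simple zeros. In that case $S$ acts trivially on $K$.

We may take $K$ spanned by $(1,0,0,1)$ and $(c,P,P',-c)$. Then $S$ is the connected stabilizer of $(P,P')$ in $SL_3$. If $P$ or $P'$ is nondegenerate, then $S$ is the connected stabilizer of a vector in a representation of $SO_3$. So $\dim S\leq1$, or $S=SO_3$ and $X$ is special.

If both are degenerate, the zeros are simple only if $\tr(P^\#P'^\#)\neq0$. Then both forms have rank two, and their kernels pair nontrivially. So $S\subset SO_2$.

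Finally, the $SO_3$-invariant quadruples form the space of binary cubics, and $\Phi$ restricts to the discriminant. A general pencil of binary cubics therefore gives a smooth special $V_{16}$.\qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of theorem~\ref{B}]
A connected reductive group of dimension at least two contains $(\C^*)^2$, $SL_2$ or $PGL_2$. If such a group acts effectively, then $X$ has index at least two, by propositions~\ref{sl2} and~\ref{torus}. A quasihomogeneous fourfold has $\dim\Aut(X)\geq4$, and this again forces index at least two, by proposition~\ref{open}. Both assertions now follow from the list above and lemma~\ref{mukai}.
\end{proof}

\begin{thebibliography}{CPPZ}
\bibitem[ADHL]{ADHL} I.~Arzhantsev, U.~Derenthal, J.~Hausen, A.~Laface, \emph{Cox rings}, Cambridge Univ. Press, 2015.
\bibitem[And]{And} M.~Andreatta, \emph{Actions of linear algebraic groups on projective manifolds and minimal model program}, arXiv:math/9811120.
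\bibitem[AO]{AO} V.~Ancona, G.~Ottaviani, \emph{Unstable hyperplanes for Steiner bundles and multidimensional matrices}, Adv. Geom. 1 (2001).
\bibitem[BB]{BB} A.~Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).
\bibitem[BKM]{BKM} A.~Bayer, A.~Kuznetsov, E.~Macr\`i, \emph{Mukai models of Fano varieties}, preprint, 2025.
\bibitem[BWW]{BWW} J.~Buczy\'nski, J.~Wi\'sniewski, A.~Weber, \emph{Algebraic torus actions on contact manifolds}, J. Differential Geom. 121 (2022).
\bibitem[CPPZ]{CPPZ} I.~Cheltsov, J.~Park, Yu.~Prokhorov, M.~Zaidenberg, \emph{Cylinders in Fano varieties}, EMS Surv. Math. Sci. 8 (2021).
\bibitem[DK]{DK} O.~Debarre, A.~Kuznetsov, \emph{Gushel--Mukai varieties: classification and birationalities}, Algebr. Geom. 5 (2018).
\bibitem[DM]{DM} T.~Dedieu, L.~Manivel, \emph{On the automorphisms of Mukai varieties}, arXiv:2105.08984.
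\bibitem[Fur]{Fur} M.~Furushima, \emph{The complete classification of compactifications of $\C^3$ which are projective manifolds with the second Betti number one}, Math. Ann. 297 (1993).
\bibitem[GLS]{GLS} L.~Godinho, N.~Lindsay, S.~Sabatini, \emph{On a symplectic generalization of a Hirzebruch problem}, arXiv:2403.00949.
\bibitem[Hir]{Hir} F.~Hirzebruch, \emph{Some problems on differentiable and complex manifolds}, Ann. of Math. 60 (1954).
\bibitem[IP]{IP} V.~Iskovskikh, Yu.~Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.
\bibitem[IR]{IR} A.~Iliev, K.~Ranestad, \emph{Geometry of the Lagrangian Grassmannian $Sp(3)/U(3)$ with applications to Brill--Noether loci}, arXiv:math/0209169.
\bibitem[Keb]{Keb} S.~Kebekus, \emph{On the classification of 3-dimensional $SL_2(\C)$-varieties}, Nagoya Math. J. 157 (2000).
\bibitem[KPS]{KPS} A.~Kuznetsov, Yu.~Prokhorov, C.~Shramov, \emph{Hilbert schemes of lines and conics and automorphism groups of Fano threefolds}, Jpn. J. Math. 13 (2018).
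\bibitem[Lin]{Lin} N.~Lindsay, \emph{Prime Fano fourfolds having a torus action with a fixed component of dimension at least two}, arXiv:2612.16372.
\bibitem[MU]{MU} S.~Mukai, H.~Umemura, \emph{Minimal rational threefolds}, Lecture Notes in Math. 1016, Springer, 1983.
\bibitem[Muk]{Muk} S.~Mukai, \emph{Biregular classification of Fano 3-folds and Fano manifolds of coindex 3}, Proc. Nat. Acad. Sci. USA 86 (1989).
\bibitem[PS]{PS} V.~Przyjalkowski, C.~Shramov, \emph{Automorphisms of weighted complete intersections}, Proc. Steklov Inst. Math. 307 (2019).
\bibitem[PV]{PV} J.~Piontkowski, A.~Van de Ven, \emph{The automorphism group of linear sections of the Grassmannians $\mathbb G(1,N)$}, Doc. Math. 4 (1999).
\bibitem[PZ]{PZ} Yu.~Prokhorov, M.~Zaidenberg, \emph{Fano--Mukai fourfolds of genus 10 as compactifications of $\C^4$}, Eur. J. Math. 4 (2018).
\bibitem[Tha]{Tha} M.~Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. 9 (1996).
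\bibitem[W\l o]{Wlo} J.~W\l odarczyk, \emph{Birational cobordisms and factorization of birational maps}, J. Algebraic Geom. 9 (2000).
\end{thebibliography}

\end{document}
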